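# Optimal inference in *cis*-Mendelian randomization with weak, correlated and pleiotropic variants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelian randomization in a single gene region (*cis*-MR) relies on instruments that are correlated, often weak, and possibly all invalid. A standard defence against invalid instruments is to assume that pleiotropy is balanced, so that direct effects on the outcome have random signs. We determine how much can be learned under this assumption alone. For every correlation matrix and every vector of exposure associations, we find the smallest causal effect that a valid test of no effect can detect, up to constants that depend only on the level and the power. It is the sum of the usual standard error, a polygenic term given by a convex program, and the bias that $k$ arbitrarily invalid variants can cause without being noticed. At level 5% and power 90%, $k$ is exactly five. We construct a conditional test that controls size in finite samples at any instrument strength, and that attains the bound when the exposure associations can be estimated well enough. A new self-normalised inequality also gives a simple factor-based test with explicit critical values.

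**Keywords:** *cis*-Mendelian randomization, balanced pleiotropy, weak instruments, optimal testing

## 1 Introduction

In Mendelian randomization (MR), genetic variants serve as instruments for an exposure. When the exposure is a drug target, the variants are usually taken from the region of the encoding gene. Such *cis*-MR analyses face three difficulties at once. The variants are highly correlated, their effects on the exposure may be weak, and any of them may affect the outcome through another pathway.

Patel, Gill, Newcombe and Burgess (2023) address the first two. They reduce the variants to a few genetic factors, as in Burgess et al. (2017), and extend the identification-robust tests of Moreira (2003) and Wang and Kang (2022) to estimated factors. Their theory assumes valid instruments. Their simulations suggest some robustness to small, symmetrically distributed direct effects, but leave the underlying question open. When can one gene region distinguish a causal effect from balanced pleiotropy, and how precisely?

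Existing guarantees under balanced pleiotropy rely on averaging over many instruments (Kolesár et al., 2015; Zhao et al., 2020; Ye, Shao and Kang, 2021). The closest identification-robust proposal is that of Patel, Lane and Burgess (2024), who plug an estimated common variance of normal direct effects into Kleibergen's statistic. Another literature assumes that enough variants are exactly valid; see Kang et al. (2025) for a review and Xue, Shen and Pan (2023) for correlated variants. It is also recognised that distinct causal variants in linkage (Zhu et al., 2016) and a polygenic background (Liang, Nyasimi and Im, 2024) can each imitate a causal effect. To our knowledge, neither a finite-sample test nor an optimality theory is available for correlated variants with otherwise unrestricted balanced effects.

In this paper, we show that a few large direct effects and a normal polygenic background are, up to constants, the *only* obstacles. Theorem 1 gives the smallest detectable effect for each correlation matrix and each vector of exposure associations. It needs no factor structure or eigenvalue condition, and its constants are free of the number of variants. It also shows that if the direct effects are unimodal, only the polygenic obstacle remains. Theorem 2 attains the bound with estimated exposure associations, by a test that is valid however weak the instruments are. Theorem 3 gives a factor-based test with an explicit critical value, which remains valid after screening of the factors.

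For independent observations, related ideas are well known. Efron (1969) studied the $t$-statistic under sign symmetry, and a two-sided sign-change test needs six observations to reach the 5% level (see Canay, Romano and Shaikh, 2017). Bakirov and Székely (2006) and Pötscher and Preinerstorfer (2025) study size control under normal errors with arbitrary variances. In our setting, the individual direct effects cannot be recovered from the data, so their signs cannot be flipped. There may even be more of them than there are dimensions in the data.

We write $[p]=\{1,\ldots,p\}$, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|x\|_0$ for the number of non-zero entries of $x$. The letter $Z$ denotes a standard normal vector, and $\varepsilon_1,\varepsilon_2,\ldots$ are independent uniform signs. Tests may be randomized, and $\inf\emptyset=\infty$. We write $a\asymp b$ if each is at most a constant multiple of the other. All proofs are in the Supplementary Material.

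## 2 Balanced pleiotropy and summary data

### 2.1 Two-sample summary data

Consider $p$ standardised variants whose correlation matrix $\rho$ has rank $d$. Let $\theta$ be the causal effect, and let $\tau\in\mathbb R^p$ collect the direct effects of the variants on the outcome.

**Assumption 1** (summary data). *The estimated associations satisfy*
$$\hat\beta_X\sim N(\beta_X,\sigma_X^2\rho),\qquad \hat\beta_Y=\theta\beta_X+B\tau+e_Y,\qquad e_Y\sim N(0,\sigma_Y^2\rho),$$
*where $\hat\beta_X$, $\tau$ and $e_Y$ are independent. The quantities $\rho$, $B$, $\sigma_X$ and $\sigma_Y$ are known, and $\beta_X$ and the columns of $B$ lie in the range of $\rho$.*

The leading case is $B=\rho$, in which a direct effect spreads to correlated variants. For non-singular $\rho$, the choice $B=I_p$ adds direct effects to the marginal associations, as in the simulations of Patel et al. (2023).

Multiplying by a $d\times p$ matrix that whitens $e_Y$ gives the equivalent model
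$$X\sim N(\mu,\lambda^2I_d),\qquad Y=\theta\mu+V\tau+Z, \tag{1}$$
where $\lambda=\sigma_X/\sigma_Y$. We call $\mu$ the first stage. We place no restriction on the $d\times p$ matrix $V=(v_1,\ldots,v_p)$. When $B=\rho$, the matrix $V'V$ is proportional to $\rho$, and $\mu=Vb$ for the vector $b$ of joint effects of the variants on the exposure.

### 2.2 Balanced pleiotropy

**Assumption 2** (balanced pleiotropy). *The law of $\tau$ is unchanged when the sign of any one coordinate is reversed.*

Let $\mathcal B$ be the class of such laws. All variants may be invalid. The magnitudes $|\tau_j|$ need no moments, and may depend on each other and on $\mu$.

We also consider two subclasses $\mathcal G\subset\mathcal U\subset\mathcal B$. In $\mathcal G$, the $\tau_j$ are independent centred normals with arbitrary, possibly zero, variances. In $\mathcal U$, we have $\tau_j=a_jU_j$, where the $U_j$ are independent and uniform on $[-1,1]$, and $(a_j)$ is any random vector independent of them. By Khinchine's representation, $\mathcal U$ consists of the mixtures of laws with independent, symmetric and unimodal coordinates. It includes the normal mixture and spike-and-slab models used in statistical genetics.

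Symmetry cannot be weakened to a zero mean, for the reason given by Bahadur and Savage (1956). If $\mu=Vb$, independent mean-zero effects can equal $\delta b$ with probability arbitrarily close to one. They then reproduce a shift of $\delta$ in $\theta$.

### 2.3 The smallest detectable effect

Fix a level $\alpha>0$ and a power $\gamma\in(\alpha,1)$, where $\gamma/\alpha$ is not a power of two. Define the integer $k\ge1$ by
$$2^{k-1}\alpha<\gamma<2^k\alpha. \tag{2}$$
For $\alpha=0.05$, any $\gamma\in(0.8,1)$ gives $k=5$.

A test of $\mathcal H_0:\theta=\theta_0$ is *valid over* a class $\mathcal P$ if its null rejection probability is at most $\alpha$ for every first stage and every law of $\tau$ in $\mathcal P$. For $\mu\ne0$, let $\delta^*_{\mathcal P}(\mu)$ be the infimum of those $\delta>0$ for which some valid test has power at least $\gamma$ whenever $|\theta-\theta_0|\ge\delta$, the first stage is $\mu$, and $\tau=0$. The test may be tailored to $\mu$, so this benchmark is specific to the region and exposure at hand.

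A lower bound on $\delta^*_{\mathcal P}$ also applies when power is evaluated under any other law in $\mathcal P$. Indeed, each of our classes is closed under independent sums, so simulated direct effects can be added to the data without harming validity.

## 3 Conditional inference in *cis*-MR under balanced pleiotropy

### 3.1 Two ways to imitate a causal effect

Put
$$u=\mu/\|\mu\|,\qquad \ell(y)=\mu'y/\|\mu\|^2,\qquad P=I_d-uu'.$$
Then $\ell(Y)$ is the inverse-variance weighted (IVW) estimate when $\mu$ is known, and its standard error is $1/\|\mu\|$. Direct effects bias it by $\ell(V\tau)$, and leave the heterogeneity $PV\tau$ in the residual $PY$.

The *polygenic term* $g(\mu)\in[0,\infty]$ is defined by the convex program
$$g(\mu)^2=\sup\Big\{\sum_{j}D_j\,\ell(v_j)^2:\ D_1,\ldots,D_p\ge0,\ \Big\|\sum_jD_jPv_jv_j'P\Big\|_F\le1\Big\}. \tag{3}$$
It is the largest standard deviation that normal direct effects can add to the estimate while changing the covariance of the residual by at most one in Frobenius norm.

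The *sparse term* $s_k(\mu)\in[0,\infty]$ is the infimum of those $\delta>0$ for which some test $\psi$ satisfies
$$\mathbb E\psi(PZ)\le\tfrac14,\qquad \mathbb E\psi(PVx+PZ)\ge\tfrac34\quad\text{whenever }\|x\|_0\le k,\ \ell(Vx)=\delta. \tag{4}$$
It is the bias beyond which a heterogeneity test can reveal any $k$ invalid variants. Section 4 gives an explicit expression for it, up to a factor $\sqrt{\log p}$. Let
$$R_{\mathcal U}(\mu)=\frac1{\|\mu\|}+g(\mu),\qquad R_{\mathcal B}(\mu)=\frac1{\|\mu\|}+g(\mu)+s_k(\mu).$$

### 3.2 The optimal precision

Let $\omega=(1+2\lambda^2\theta_0^2)^{1/2}$. For the hypothesis of no causal effect, $\omega=1$.

**Theorem 1** (smallest detectable effect). *There are constants $c,C>0$, depending only on $\alpha$ and $\gamma$, such that for all $d$, $p$, $V$, $\lambda$, $\theta_0$ and $\mu\ne0$ in model (1):*

*(i) $\ c\,R_{\mathcal B}(\mu)\le\delta^*_{\mathcal B}(\mu)\le C\omega\,R_{\mathcal B}(\mu)$;*

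*(ii) $\ c\,R_{\mathcal U}(\mu)\le\delta^*_{\mathcal G}(\mu)\le\delta^*_{\mathcal U}(\mu)\le C\omega\,R_{\mathcal U}(\mu)$.*

*Infinite values are allowed.*

Part (i) reduces a nonparametric class of $p$-dimensional laws to two simple subproblems. At level 5% and power 90%, protecting against thousands of invalid variants with arbitrary magnitudes costs no more, up to a constant, than protecting separately against five invalid variants and against normal effects. Part (ii) shows that normal effects are least favourable, up to a constant, among all unimodal ones.

The number $k$ enters the lower bound because $k$ random signs agree with a given pattern or its opposite with probability $2^{1-k}$. The upper bound is the harder part, since large direct effects at correlated variants can cancel in the residual. We show that such cancellation costs at most $2^{-k}$ in probability, simultaneously over all scales, and that the polygenic term controls what remains.

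### 3.3 An identification-robust test that attains the bound

To deal with an unknown first stage, we split the exposure data by adding and subtracting noise (Rasines and Young, 2023; see Ma, Wang and Wu, 2023, for a related device in MR). Draw $W\sim N(0,\lambda^2I_d)$ and let
$$X^+=X+W,\qquad S=\frac{Y-\theta_0(X-W)}{\omega}.$$
Then $S$ is independent of $X^+$, and
$$S\overset{d}{=}\frac{(\theta-\theta_0)\mu+V\tau}{\omega}+Z. \tag{5}$$
If $\theta_0=0$, we may take $W=0$.

Let $\hat\mu$ be any estimator of $\mu$ computed from $X^+$. To avoid questions of measurability, we round it to a countable set. For each working first stage $\nu$, Section A.5 constructs a test $\phi_\nu$. It compares the IVW estimate with a multiple of $R_{\mathcal P}(\nu)$ that increases with the observed heterogeneity.

**Theorem 2** (validity and adaptation). *Let $\mathcal P$ be $\mathcal B$ or $\mathcal U$. There are constants $c,C>0$, depending only on $\alpha$ and $\gamma$, such that the test $\phi_{\hat\mu}(S)$ has the following properties.*

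*(i) Under $\mathcal H_0$, it rejects with probability at most $\alpha$ conditionally on $X^+$, for every $\mu\in\mathbb R^d$ and every law of $\tau$ in $\mathcal P$.*

*(ii) Suppose that $\mu\neq0$ and $R_{\mathcal P}(\mu)<\infty$. Given any value of $\tau$, it rejects with probability at least $\gamma\,\mathbb P\big(\|\hat\mu-\mu\|\le c/R_{\mathcal P}(\mu)\big)$ whenever*
$$|\theta-\theta_0|\ge C\,R_{\mathcal P}(\mu)\,(\omega+\|V\tau\|).$$

By Part (i), inverting the test gives confidence sets with finite-sample coverage at any instrument strength. For Part (ii), the choice $\hat\mu=X^+$ has error $O_P(\lambda\sqrt d)$. If $\mu$ is a combination of $m$ columns of $V$, best subset regression has error $O_P(\lambda\sqrt{m\log(ep)})$, whatever the correlations. When this error is small relative to $1/R_{\mathcal P}(\mu)$ and $\|V\tau\|$ is bounded, the test attains the rate in Theorem 1 without knowing $\mu$.

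### 3.4 A factor-based test with an explicit critical value

The constants in our proof of Theorem 2 are large. We therefore also give a simpler test, which need not be rate-optimal but has a moderate critical value.

Let $\Lambda$ be a $d\times r$ matrix with orthonormal columns, and let $\hat u\in\mathbb R^r$ be a unit vector. Both may depend on $X^+$ in any way. For example, $\Lambda$ may pick out the genetic factors that pass a pre-test of relevance, with $\hat u$ proportional to $\Lambda'X^+$. For $J\subset[p]$, let $\Pi_J$ project onto the span of $\{\Lambda'v_j:j\in J\}$. Define
$$\kappa=\min\Big\{r,\ \min_{J\ne\emptyset}\frac{|J|}{\|\Pi_J\hat u\|^2}\Big\},\qquad T=\kappa\,\frac{(\hat u'\Lambda'S)^2}{\|\Lambda'S\|^2}.$$
We interpret $\kappa$ as an effective number of signals: no $m$ variants explain more than a fraction $m/\kappa$ of the exposure associations.

**Theorem 3** (self-normalised factor test). *Under Assumptions 1 and 2 and $\mathcal H_0$, for every $t\ge1$,*
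$$\mathbb P(T>t\mid X^+)\le\sqrt t\,e^{(1-t)/2}.$$

The right side is the Chernoff bound for a $\chi^2_1$ variable. Rejecting when $T>9.22$ gives a 5% test, which can have power only if $\kappa>9.22$. Any lower bound on $\kappa$ may be used in its place, and computing $\min(\kappa,m)$ involves only sets with $|J|<m$. When $\theta_0=0$ and $\hat u\propto\Lambda'X$, the statistic is an increasing function of the squared IVW $t$-ratio with multiplicative overdispersion. The theorem thus supplies a valid critical value for a statistic already in routine use.

The constant $1/2$ in the exponent cannot be improved. With $r$ uncorrelated variants and equal weights, $\kappa=r$, and $T$ tends in law to $\chi_1^2$ as $r\to\infty$ when $\tau=0$. The definition of $\kappa$ is also close to necessary. If a set $J$ attains the minimum, large direct effects on $J$ bring $T$ arbitrarily close to $|J|$ with limiting probability at least $2^{1-|J|}$.

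## 4 Consequences for gene regions

Let $\Delta_m=\min_{\|x\|_0\le m}\|\mu-Vx\|$ be the size of the exposure signal left unexplained by the best $m$ variants.

**Proposition 1** (explicit bounds). *With constants depending only on $k$:*

*(i) $\ \Delta_k^{-1}\le\|\mu\|^{-1}+s_k(\mu)\le C\min\{d^{1/4},\sqrt{\log(ep)}\}\,\Delta_k^{-1}$;*

*(ii) $\ \Delta_1^{-1}\le R_{\mathcal U}(\mu)\le2d^{1/4}\Delta_1^{-1}$;*

*(iii) if $V=I_p$, then $R_{\mathcal B}(\mu)\asymp\Delta_k^{-1}$ and $R_{\mathcal U}(\mu)\asymp\Delta_1^{-1}$.*

In the rest of this section, take $B=\rho$, $\theta_0=0$, $\alpha=0.05$ and $\gamma=0.9$. Rescaling the columns of $V$ changes none of our quantities.

**How many causal variants are needed?** By Theorem 1 and Proposition 1, $\delta^*_{\mathcal B}(\mu)$ is finite if and only if five variants cannot reproduce the exposure associations. With five or fewer causal variants, no sample size gives 90% power against effects of both signs. Six suffice if they cannot be replaced by five, and the detectable effect then shrinks at the usual root-$n$ rate. Under unimodal pleiotropy, the corresponding number is two.

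**Uncorrelated variants.** The optimal precision has the order of the IVW standard error computed after deleting the five strongest variants. Under unimodal pleiotropy, only the strongest is deleted.

**Genetic factors.** A method that uses only $r$ fixed factors works in model (1) with $d=r$. The first stage is then a combination of $r$ columns, so $\delta^*_{\mathcal B}=\infty$ for such methods if $r\le5$. The discarded components can be essential. Take the one-factor matrix $\rho=(1-a)I_p+a\mathbf 1\mathbf 1'$ with fixed $a\in(0,1)$, and let $V=\rho^{1/2}$ and $\mu\propto\mathbf 1$. Section E shows that
$$g(\mu)^2=\frac{1-a+ap}{(1-a)\sqrt{p-1}\,\|\mu\|^2},\qquad \delta^*_{\mathcal B}(\mu)\asymp\delta^*_{\mathcal U}(\mu)\asymp\frac{p^{1/4}}{\|\mu\|}\quad(p\to\infty). \tag{6}$$
Here the factor carries the entire exposure signal, but no valid test based on it alone reaches the required power. The idiosyncratic components make inference possible, at a cost of order $p^{1/4}$ relative to the usual standard error.

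## 5 Conclusion

Balanced pleiotropy is commonly justified by averaging over many independent loci. Our results show what the assumption delivers within one gene region. The answer depends on how much of the exposure signal lies beyond a handful of variants, and on how well diffuse direct effects can imitate it.

There are three main limitations. We treat the correlation matrix as known, so errors from a reference panel are not covered. Validity holds without further conditions, but our upper and lower bounds need not match when the realised direct effects are large or the first stage is poorly estimated. Finally, the optimal test over $\mathcal B$ uses a near-optimal solution of (4), which may be hard to compute. The explicit scan test in Section E can replace it, at the cost of multiplying $R_{\mathcal B}$ by $\sqrt{\log(ep)}$ in Theorem 2.

# Supplementary Material

## A Preparatory lemmata

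### A.1 Known results

We write TV for total variation distance and KL for Kullback–Leibler divergence. Pinsker's inequality states that $\mathrm{TV}\le(\mathrm{KL}/2)^{1/2}$. In particular, the laws of $y+Z$ and $Z$ satisfy $\mathrm{TV}\le\|y\|/2$. We also use two classical theorems.

*Log-concavity* (Prékopa, 1973). If $\mathcal A$ is convex, then $y\mapsto\mathbb P(y+Z\in\mathcal A)$ is log-concave.

*Convex acceptance regions* (Birnbaum, 1955; Matthes and Truax, 1967). For every test $\psi$ on a Euclidean space, there is a closed convex set $\mathcal A$ such that $\mathbb P(Z\notin\mathcal A)\le\mathbb E\psi(Z)$, and $\mathbb P(m+Z\notin\mathcal A)\ge\mathbb E\psi(m+Z)$ for all $m\ne0$.

### A.2 A small-ball bound

The following dimension-free inequality of Kolmogorov–Rogozin type is proved by the method of Esseen (1966).

**Lemma 1.** *Let $h_1,\ldots,h_p$ be vectors in a Euclidean space. Suppose that $0\le b_j\le\min(\|h_j\|,t)$ and $\sigma^2=\sum_jb_j^2>0$. Then $\mathbb P(\|\sum_j\varepsilon_jh_j\|\le t)\le3t/\sigma$.*

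Proof. For every $y$,
$$\mathbb 1\{\|y\|\le t\}\le e^{1/2}e^{-\|y\|^2/(2t^2)}=e^{1/2}\,\mathbb E\cos(Z'y/t). \tag{S.1}$$
Average over the signs, and apply Hölder's inequality with weights $q_j=b_j^2/\sigma^2$. The probability is at most
$$e^{1/2}\prod_{j:\,b_j>0}\big(\mathbb E|\cos(Z'h_j/t)|^{1/q_j}\big)^{q_j}.$$
Since $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$, we have $|\cos x|^{1/q}\le\sum_{n\in\mathbb Z}e^{-(x-n\pi)^2/(2q)}$. Let $x\sim N(0,v^2)$, and let $f$ be the $N(0,v^2+q)$ density. The expectation of the last sum is
$$\sqrt{2\pi q}\sum_nf(n\pi)\le\sqrt{2\pi q}\,\big(f(0)+1/\pi\big)\le\sqrt q\,(1/v+0.8).$$
For $q=q_j$ and $v=\|h_j\|/t\ge b_j/t$, this is at most $1.8\,t/\sigma$. Finally, $1.8\,e^{1/2}<3$. $\square$

### A.3 Bias is controlled by heterogeneity

**Lemma 2.** *There is a universal function $\epsilon(M)$, tending to zero as $M\to\infty$, with the following property. Let $\ell$ be a linear functional, let $H(y)=\|Ky\|$ for a matrix $K$, and let $N\ge H$ be a seminorm. Suppose that $|\ell(v_j)|\le H(v_j)$ for all $j$, and let $M>1$.*

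*(i) For laws in $\mathcal U$, $\ \mathbb P\big(|\ell(V\tau)|>MN(V\tau)\big)\le\epsilon(M)$.*

*(ii) Suppose also that $|\ell(Vx)|\le N(Vx)$ whenever $\|x\|_0\le k$. Then for laws in $\mathcal B$,*
$$\mathbb P\big(|\ell(V\tau)|>MN(V\tau)\big)\le2^{-k}+\epsilon(M).$$

Proof. For Part (i), condition on the scales, so that $y=V\tau=\sum_jU_ja_j$, where $a_j$ now denotes a fixed multiple of $v_j$. Let $\sigma^2=\sum_jH(a_j)^2/3\ge\mathbb E\ell(y)^2$. We may assume that $\sigma>0$. By Chebyshev's inequality, $|\ell(y)|\le\sqrt M\sigma$ except with probability at most $1/M$. In that case the event implies $H(y)\le t$, where $t=\sigma/\sqrt M$.

We have $(\sin x/x)^2\le(1+x^2/3)^{-1}$. For $|x|<\pi$ this follows from the series $\sin^{-2}x=x^{-2}+1/3+\cdots$, which has positive coefficients, and for $|x|\ge\pi$ it is immediate. So (S.1) gives
$$\mathbb P(H(y)\le t)\le e^{1/2}\,\mathbb E\Big(1+\sum_j\frac{(Z'Ka_j)^2}{3t^2}\Big)^{-1/2}.$$
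After diagonalisation, the sum is $M$ times a convex combination of $\chi_1^2$ variables. By convexity, the bound is at most $e^{1/2}\,\mathbb E(1+M\chi_1^2)^{-1/2}$, which tends to zero.

For Part (ii), condition on the magnitudes, so that $y=\sum_j\varepsilon_ja_j$ with $a_j=|\tau_j|v_j$. Append zero vectors if $p<k$. Order the vectors greedily: among those not yet chosen, $a_i$ has the largest $N$-distance $t_i$ from $E_{i-1}=\mathrm{span}(a_1,\ldots,a_{i-1})$. Then $t_1\ge\cdots\ge t_k$.

*Small values of $N(y)$.* We use a metric form of the argument of Odlyzko (1988). Fix $\varepsilon_j$ for $j>k$. If two patterns $(\varepsilon_1,\ldots,\varepsilon_k)$ last differ at index $i$, their values of $y$ differ by $\pm2a_i$ plus an element of $E_{i-1}$. They are therefore at $N$-distance at least $2t_i\ge2t_k$. At most one pattern can have $N(y)<t_k$, so
$$\mathbb P(N(y)<t_k)\le2^{-k}. \tag{S.2}$$

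*Removing the large effects.* We have $|\ell|\le N$ on $E_{k-1}$. By the Hahn–Banach theorem, there is a linear functional $f$ that equals $\ell$ on $E_{k-1}$ and satisfies $|f|\le N$ everywhere. Let $w=\ell-f$. For $e\in E_{k-1}$, the vector $a_j-e$ is a combination of at most $k$ columns of $V$. Hence $|w(a_j)|=|w(a_j-e)|\le2N(a_j-e)$, and minimising over $e$ gives $|w(a_j)|\le2t_k$ for all $j$.

Let $G=(2H^2+2f^2)^{1/2}$, which is the Euclidean norm of a linear map. Then $G\le2N$, and $|w(a_j)|\le H(a_j)+|f(a_j)|\le G(a_j)$.

*The remaining scales.* The event in the lemma implies $|w(y)|>(M-1)N(y)$, so we may assume that $\sigma^2=\sum_jw(a_j)^2>0$. Let $z=\sqrt{2\log M}$ and $t=2z\sigma/(M-1)$. By Hoeffding's inequality, $\mathbb P(|w(y)|>z\sigma)\le2/M$.

Suppose that the event holds with $N(y)\ge t_k$ and $|w(y)|\le z\sigma$. Then $2t_k\le2N(y)<t$ and $G(y)\le t$. If this can happen at all, the deterministic inequality $2t_k<t$ holds, and Lemma 1 applies with $b_j=|w(a_j)|$. It gives $\mathbb P(G(y)\le t)\le6z/(M-1)$. Together with (S.2), the total probability is at most
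$$2^{-k}+\frac2M+\frac{6\sqrt{2\log M}}{M-1}.\qquad\square$$

### A.4 From heterogeneity tests to seminorms

**Lemma 3.** *Let $\mathcal M$ be a subset of a Euclidean space. Suppose that a test $\psi$ satisfies $\mathbb E\psi(m+Z)-\mathbb E\psi(Z)\ge\iota>0$ for all $m\in\mathcal M$. Let $\eta\in(0,1/2)$ and $n=\lceil2/(\eta\iota^2)\rceil$. Then there is a closed, convex, symmetric set $\mathcal A$ with $\mathbb P(Z\notin\mathcal A)\le\eta$, and $\mathbb P(\sqrt n\,m+Z\in\mathcal A)\le\eta$ for all $m\in\mathcal M$.*

Proof. Given an observation $\sqrt n\,m+Z$, generate $n-1$ further standard normal vectors. Combine the $n$ vectors by an orthogonal matrix whose first column is $n^{-1/2}\mathbf 1$. The results are independent copies of $m+Z$. Reject if the average of $\psi$ over them exceeds $\mathbb E\psi(Z)+\iota/2$. By Chebyshev's inequality, both error probabilities are at most $1/(n\iota^2)\le\eta/2$. By Section A.1, some closed convex acceptance region $\mathcal A_0$ does at least as well. Take $\mathcal A=\mathcal A_0\cap(-\mathcal A_0)$. $\square$

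**Lemma 4.** *Let $0<\eta\le1/10$, and let $\mathcal A\subset\mathbb R^d$ be closed, convex and symmetric. Put $F(y)=\mathbb P(y+Z\in\mathcal A)$, and suppose that $F(0)\ge1-\eta$. With independent standard normal vectors $Z_0,Z_1,\ldots$, define*
$$N(y)=\inf\{a>0:F(y/a)\ge\eta\},\qquad \hat N(z)=\inf\big\{2^i:\ i\ge0,\ 2^{-i}z+\sqrt{1-4^{-i}}\,Z_i\in\mathcal A\big\}.$$
*Then $N$ is a seminorm, and $F(y)<\eta$ implies $N(y)\ge1$. For every $y$,*
$$\mathbb P\big(\hat N(y+Z)<N(y)\big)\le4\eta,\qquad \mathbb P\big(\hat N(y+Z)>1+\|y\|/\eta\big)\le2\eta.$$

Proof. The function $F$ is continuous, even and log-concave, and $F(y)\ge1-\eta-\|y\|/2$. So $\{F\ge\eta\}$ is a symmetric convex set containing the unit ball. Its gauge is $N$, which gives the first two claims.

If $N(y)=a\ge1$, then continuity and log-concavity give
$$\eta\ge F(y/a)\ge F(y)^{1/a}F(0)^{1-1/a}\ge F(y)^{1/a}/2.$$
Thus $F(y)\le(2\eta)^{N(y)}$. The $i$-th condition in the definition of $\hat N(y+Z)$ holds with probability $F(2^{-i}y)$. The indices with $2^i<N(y)$, taken in decreasing order, have $N(2^{-i}y)$ greater than $1,2,4,\ldots$. Their total probability is therefore at most $\sum_{m\ge1}(2\eta)^m\le4\eta$.

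Finally, the smallest $i\ge0$ with $2^i\ge\|y\|/(2\eta)$ satisfies $2^i\le1+\|y\|/\eta$ and $F(2^{-i}y)\ge1-2\eta$. $\square$

### A.5 The test for a working first stage

**Lemma 5.** *Let $\mathcal P$ be $\mathcal B$ or $\mathcal U$. There is a constant $C_1\ge1$, depending only on $\alpha$ and $\gamma$, such that for every $\nu\ne0$ with $R=R_{\mathcal P}(\nu)<\infty$, some test $\phi_\nu$ satisfies:*

*(i) $\mathbb E\phi_\nu(V\tau+Z)\le\alpha$ for all laws in $\mathcal P$;*

*(ii) $\mathbb E\phi_\nu(\delta\nu+e+Z)\ge\gamma$ for all $e\in\mathbb R^d$ and $|\delta|\ge C_1R\,(1+\|e\|)$.*

For all other $\nu$, we set $\phi_\nu=0$.

Proof. Compute $\ell$, $P$, $g$ and $s_k$ at $\nu$. By (2), we can choose $\eta\in(0,1/10]$ such that $q=\gamma/(1-3\eta)$ satisfies $q\le1$ and $q(2^{-k}+6\eta)\le\alpha$.

*The polygenic part.* We claim that there is a positive semi-definite matrix $Q$ with
$$Q\nu=0,\qquad\|Q\|_F\le1,\qquad\ell(v_j)^2\le g^2\,v_j'Qv_j\quad(j\in[p]). \tag{S.3}$$
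If $\ell(v_j)=0$ for all $j$, take $Q=0$. Otherwise, consider the matrices $\Gamma_j=Pv_jv_j'P/\ell(v_j)^2$ with $\ell(v_j)\ne0$. Let $Q_*$ have the smallest Frobenius norm in their convex hull. By (3), $g^2\|Q_*\|_F\ge1$. Minimality gives $\mathrm{tr}(Q_*\Gamma_j)\ge\|Q_*\|_F^2$, so $Q=Q_*/\|Q_*\|_F$ satisfies (S.3).

Let $\mathcal A_1=\{z:z'Qz\le\mathrm{tr}\,Q+2/\sqrt\eta\}$. If $y'Qy=h^2$, then $(y+Z)'Q(y+Z)$ has mean $\mathrm{tr}\,Q+h^2$ and variance at most $2+4h^2$. Chebyshev's inequality gives $\mathbb P(Z\notin\mathcal A_1)\le\eta/2$. It also gives a constant $h_0$, depending only on $\eta$, such that $\mathbb P(y+Z\in\mathcal A_1)\le\eta/2$ when $y'Qy=h_0^2$.

*The sparse part.* If $\mathcal P=\mathcal U$, let $\mathcal A_2=\mathbb R^d$ and $n=1$. If $\mathcal P=\mathcal B$, then $s_k<R$, so (4) holds for some $\delta_0\le R$. Apply Lemma 3 on the range of $P$, with $\iota=1/2$ and with $\eta/2$ in place of $\eta$. Let $\mathcal A_2$ be the inverse image under $P$ of the resulting set. Then $\mathbb P(Z\notin\mathcal A_2)\le\eta/2$. Moreover, $\mathbb P(Vx+Z\in\mathcal A_2)\le\eta/2$ whenever $\|x\|_0\le k$ and $\ell(Vx)=\sqrt n\,\delta_0$.

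*The test.* Apply Lemma 4 to $\mathcal A=\mathcal A_1\cap\mathcal A_2$. Since $F(y)<\eta$ implies $N(y)\ge1$, homogeneity gives $(y'Qy)^{1/2}\le h_0N(y)$ for all $y$. If $\mathcal P=\mathcal B$, it also gives $|\ell(Vx)|\le\sqrt n\,R\,N(Vx)$ for $\|x\|_0\le k$.

Let $C_0=\max(h_0,\sqrt n)$. By (S.3), Lemma 2 applies to $H(y)=g\,(y'Qy)^{1/2}$ and the seminorm $C_0RN$. Choose $M>1$ with $\epsilon(M)\le\eta$. The test $\phi_\nu(z)$ rejects with probability $q$ if
$$|\ell(z)|>MC_0R\,\hat N(z)+\frac1{\sqrt\eta\,\|\nu\|}, \tag{S.4}$$
and otherwise accepts.

For Part (i), let $z=y+Z$ with $y=V\tau$. Inequality (S.4) implies at least one of
$$|\ell(Z)|>\frac1{\sqrt\eta\,\|\nu\|},\qquad\hat N(z)<N(y),\qquad|\ell(y)|>MC_0R\,N(y).$$
These events have probabilities at most $\eta$, $4\eta$ and $2^{-k}+\eta$. The rejection probability is thus at most $q(2^{-k}+6\eta)\le\alpha$.

For Part (ii), let $z=\delta\nu+e+Z$. The set $\mathcal A$ is invariant under translation along $\nu$, so $\hat N(z)=\hat N(e+Z)$. With probability at least $1-3\eta$,
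$$\hat N(z)\le1+\|e\|/\eta\qquad\text{and}\qquad|\ell(z)|\ge|\delta|-(\|e\|+\eta^{-1/2})/\|\nu\|.$$
Since $1/\|\nu\|\le R$, these imply (S.4) when $C_1$ is large enough. The rejection probability is then at least $q(1-3\eta)=\gamma$. $\square$

## B Proof of Theorem 1: the smallest detectable effect

**Lemma 6.** *There is a constant $c_1>0$, depending only on $\alpha$ and $\gamma$, with the following property. Let $\phi$ be a test on $\mathbb R^d$, and put $\Phi(y)=\mathbb E\phi(y+Z)$. Suppose that $\Phi(\delta\mu)\ge\gamma$ for all $|\delta|\ge\delta_1>0$.*

*(i) If $\mathbb E\Phi(V\tau)\le\alpha$ for all laws in $\mathcal G$, then $\delta_1\ge c_1R_{\mathcal U}(\mu)$.*

*(ii) If $\mathbb E\Phi(V\tau)\le\alpha$ for all laws in $\mathcal B$, then $\delta_1\ge c_1R_{\mathcal B}(\mu)$.*

Proof. We bound the three terms in turn.

*Sampling error.* Taking $\tau=0$ gives $\gamma-\alpha\le\Phi(\delta_1\mu)-\Phi(0)\le\delta_1\|\mu\|/2$.

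*The polygenic term.* Let $\iota=(\gamma-\alpha)/2$. Take any $D$ that is feasible in (3), with objective value $\sigma_0^2>0$, and let $\tau_j\sim N(0,\iota^2D_j)$ independently. Then $\delta=\ell(V\tau)$ is centred normal with standard deviation $\sigma=\iota\sigma_0$. Regressing $PV\tau$ on $\delta$ gives
$$V\tau=\delta\mu+b\,\delta/\sigma+\xi,$$
where $b$ is a fixed vector and $\xi\sim N(0,\Omega)$ is independent of $\delta$. Feasibility gives $\|bb'+\Omega\|_F\le\iota^2$. Both matrices are positive semi-definite, so $\|b\|^2\le\iota^2$ and $\|\Omega\|_F\le\iota^2$.

Given $\delta$, the divergence of the law of $V\tau+Z$ from $N(\delta\mu,I_d)$ is
$$\frac{\|b\|^2\delta^2}{2\sigma^2}+\frac{\mathrm{tr}\,\Omega-\log\det(I_d+\Omega)}2\le\frac{\iota^2\delta^2}{2\sigma^2}+\frac{\iota^4}4.$$
By the inequalities of Pinsker and Jensen, the expected total variation distance is at most $\iota$. Therefore
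$$\alpha\ge\mathbb E\Phi(\delta\mu)-\iota\ge\gamma\,\mathbb P(|\delta|\ge\delta_1)-\iota\ge\gamma-\delta_1/\sigma-\iota.$$
This gives $\delta_1\ge\iota^2\sigma_0$. Taking the supremum over $D$ gives $\delta_1\ge\iota^2g(\mu)$, which proves Part (i).

*The sparse term.* Let $\|x\|_0\le k$ and $\ell(Vx)=\delta_1$. The vector with entries $\tau_j=\varepsilon_jx_j$ is balanced, and equals each of $x$ and $-x$ with probability at least $2^{-k}$. Hence $\Phi(Vx)+\Phi(-Vx)\le2^k\alpha$. For $w$ in the range of $P$, define
$$\psi(w)=1-\tfrac12\,\mathbb E\big[\phi(\delta_1\mu+uu'Z+w)+\phi(-\delta_1\mu+uu'Z-w)\big].$$
This test does not depend on $x$, and $\mathbb E\psi(PZ)\le1-\gamma$. Since $\delta_1\mu+PVx=Vx$,
$$\mathbb E\psi(PVx+PZ)=1-\tfrac12\big[\Phi(Vx)+\Phi(-Vx)\big]\ge1-2^{k-1}\alpha.$$
The gap $\gamma-2^{k-1}\alpha$ is positive by (2). Lemma 3 with $\eta=1/4$ then gives $s_k(\mu)\le\sqrt n\,\delta_1$, where $n$ depends only on $\alpha$ and $\gamma$. With Part (i), this proves Part (ii). $\square$

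To obtain the lower bounds in Theorem 1, take any valid test $\varphi(X,Y)$. Apply Lemma 6 to $\phi(z)=\mathbb E\varphi(X,\theta_0\mu+z)$, where $X\sim N(\mu,\lambda^2I_d)$.

For the upper bounds, use $\phi_\mu(S)$. Under $\mathcal H_0$, the law (5) does not involve the true first stage, and our classes are invariant under scaling. So the test is valid by Lemma 5(i). By Lemma 5(ii) with $e=0$, it has power at least $\gamma$ when $\tau=0$ and $|\theta-\theta_0|\ge C_1\omega R_{\mathcal P}(\mu)$. Finally, $\delta^*_{\mathcal G}\le\delta^*_{\mathcal U}$ because $\mathcal G\subset\mathcal U$. $\square$

## C Proof of Theorem 2: validity and adaptation

Part (i) follows from (5), Lemma 5(i), and the independence of $S$ and $X^+$.

For Part (ii), write $R=R_{\mathcal P}(\mu)$ and $C_2=\max(C_1,2C_1^2/c_1)$. Suppose that $\|\nu-\mu\|\le1/(2C_2R)$. Then $\nu\neq0$, because $R\ge1/\|\mu\|$.

We first compare $R_{\mathcal P}(\nu)$ with $R$. Apply Lemma 5(ii) to $\phi_\mu$ with $e=\delta(\nu-\mu)$. It shows that $\mathbb E\phi_\mu(\delta\nu+Z)\ge\gamma$ for all $|\delta|\ge2C_1R$. Lemma 6, applied at the first stage $\nu$, now gives $c_1R_{\mathcal P}(\nu)\le2C_1R$. Hence $C_1R_{\mathcal P}(\nu)\le C_2R$.

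Now condition on $\tau$ and on a value of $X^+$ with $\hat\mu=\nu$. Let $\delta=\theta-\theta_0$. By (5), $S$ has the law of $(\delta/\omega)\nu+e+Z$, where
$$\omega\|e\|\le\frac{|\delta|}{2C_2R}+\|V\tau\|.$$
If $|\delta|\ge2C_2R\,(\omega+\|V\tau\|)$, then $|\delta|/\omega\ge C_2R\,(1+\|e\|)$. By Lemma 5(ii), $\phi_\nu$ rejects with probability at least $\gamma$. Averaging over $X^+$ proves the claim, with $c=1/(2C_2)$ and $C=2C_2$. $\square$

## D Proof of Theorem 3: the self-normalised factor test

Condition on $X^+$ and the magnitudes of $\tau$. Then $y=\Lambda'S=A\varepsilon+Z$, where $Z\sim N(0,I_r)$ and the $j$-th column of $A$ is a multiple of $\Lambda'v_j$. By the definition of $\kappa$, for every $x\in\mathbb R^p$ and every scalar $q$,
$$\|qAx-\sqrt\kappa\,\hat u\|^2\ge\kappa-\|x\|_0. \tag{S.5}$$
The theorem is trivial unless $1<t<\kappa$. In that case the event $\{T>t\}$ has positive probability given every value of $\varepsilon$. Let $L=-\log\mathbb P(T>t)$, and let $\mathbb E_*$ denote expectation conditional on this event. The second moment matrix $\Sigma=\mathbb E_*\zeta\zeta'$ of $\zeta=(\varepsilon',Z')'$ is positive definite.

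We will replace $\varepsilon$ by a sparse random vector with the same second moments, whose expected sparsity is controlled by $L$. Random sparsification goes back to Maurey (see Pisier, 1981). Here we carry it out sequentially, so that all second moments are preserved.

For a positive definite matrix $\Gamma$ indexed like $\Sigma$, consider a normal vector with covariance $\Gamma$. For $j\in[p]$, let $\sigma_j^2(\Gamma)$ be the variance of its $j$-th coordinate given the earlier ones. Let $\Xi(\Gamma)$ be the covariance of its last $r$ coordinates given the first $p$. Then $\det\Gamma=\det\Xi(\Gamma)\prod_j\sigma_j^2(\Gamma)$. Define
$$\Psi(\Gamma)=\sum_{j=1}^p\big(1-\sigma_j^2(\Gamma)\big)+\mathbb E_*\|Z\|^2-r-\log\det\Xi(\Gamma).$$

**Step 1: $\Psi(\Sigma)\le2L$.** The divergence of the conditional law of $\zeta$ from its unconditional law is $L$. Decompose it by the chain rule.

Let $m_j=\mathbb E_*[\varepsilon_j\mid\varepsilon_1,\ldots,\varepsilon_{j-1}]$. By Pinsker's inequality, the $j$-th sign contributes at least $\mathbb E_*m_j^2/2$. The conditional mean predicts at least as well as any linear function, so
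$$1-\mathbb E_*m_j^2=\mathbb E_*(\varepsilon_j-m_j)^2\le\sigma_j^2(\Sigma).$$
The residual of the linear projection of $Z$ on $\varepsilon$ has second moment matrix $\Xi(\Sigma)$. Normal laws maximise entropy, so the conditional entropy of $Z$ given $\varepsilon$ is at most $\frac12\log\det(2\pi e\,\Xi(\Sigma))$. Hence $Z$ contributes at least $\frac12(\mathbb E_*\|Z\|^2-r-\log\det\Xi(\Sigma))$. Summing the contributions proves the claim.

**Step 2: moving part of the second moment into the mean.** Write $\hat u'y=h'\zeta$, and let
$$\bar\zeta=\sqrt{1-1/t}\,\frac{\Sigma h}{\sqrt{h'\Sigma h}},\qquad\Gamma=\Sigma-\bar\zeta\bar\zeta'.$$
Then $\Gamma$ is positive definite, $\det\Gamma=\det\Sigma/t$, and $0<\sigma_j^2(\Gamma)\le\sigma_j^2(\Sigma)\le1$. Since $b-a\le\log(b/a)$ for $0<a\le b\le1$,
$$\Psi(\Gamma)\le\Psi(\Sigma)+\log\frac{\det\Sigma}{\det\Gamma}\le2L+\log t. \tag{S.6}$$

**Step 3: a sparse vector with the same moments.** For the law $N(\bar\zeta,\Gamma)$, let $l_j$ be the affine regression function of coordinate $j$ on the earlier coordinates. Let $b$ be that of the last $r$ coordinates on the first $p$. Since $\Sigma_{jj}=1$, the second moment of $l_j$ is $\pi_j=1-\sigma_j^2(\Gamma)<1$.

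Fix $\iota>0$, and choose $\tilde\pi_j\in(\pi_j,1)$ with $\sum_j(\tilde\pi_j-\pi_j)\le\iota$. Define recursively
$$x_j=I_j\Big(\frac{l_j(x_1,\ldots,x_{j-1})}{\tilde\pi_j}+c_j\tilde\varepsilon_j\Big),\qquad c_j^2=\frac{1-\pi_j/\tilde\pi_j}{\tilde\pi_j},$$
where the $I_j\sim\mathrm{Bernoulli}(\tilde\pi_j)$ and the signs $\tilde\varepsilon_j$ are all independent. The conditional mean of $x_j$ given the earlier coordinates is $l_j$. If those coordinates have the first two moments of the normal law, then $\mathbb Ex_j^2=\pi_j/\tilde\pi_j+\tilde\pi_jc_j^2=1$. By induction, $x$ has the same first two moments as the first $p$ normal coordinates.

Let $\Xi=\Xi(\Gamma)$, $b=b(x)$ and $\tilde Z=b+\xi$, where $\xi\sim N(0,\Xi)$ is independent of $x$. Then $(x',\tilde Z')'$ has mean $\bar\zeta$ and second moment matrix $\Sigma$. In particular, $\mathbb E_*\|Z\|^2=\mathbb E\|b\|^2+\mathrm{tr}\,\Xi$. Since $\mathbb E\|x\|_0\le\sum_j\tilde\pi_j$,
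$$\mathbb E\|x\|_0+\mathbb E\|b\|^2+\mathrm{tr}\,\Xi-r-\log\det\Xi\le\Psi(\Gamma)+\iota. \tag{S.7}$$

**Step 4: comparison.** Let $\tilde y=Ax+\tilde Z$. Its moments and the definition of the conditioning event give
$$\max_q\,\mathbb E\big[2q\sqrt\kappa\,\hat u'\tilde y-q^2\|\tilde y\|^2\big]=\frac{\kappa\,(h'\bar\zeta)^2}{\mathbb E_*\|y\|^2}=\Big(1-\frac1t\Big)\frac{\kappa\,\mathbb E_*(\hat u'y)^2}{\mathbb E_*\|y\|^2}\ge t-1. \tag{S.8}$$
For any vectors $a$ and $b$, we have $\|a+qb\|^2+\|b\|^2\ge\|a\|^2/(1+q^2)$. Taking $a=qAx-\sqrt\kappa\,\hat u$ and using (S.5),
$$2q\sqrt\kappa\,\hat u'(Ax+b)-q^2\|Ax+b\|^2=\kappa-\|a+qb\|^2\le\|b\|^2+\|x\|_0+\frac{\kappa q^2}{1+q^2}.$$
The noise $\xi$ contributes a further $-q^2\,\mathrm{tr}\,\Xi$ to the expectation in (S.8). Since $\kappa\le r$, and $\log v\le v-1$ for each eigenvalue $v$ of $(1+q^2)\Xi$,
$$\frac{\kappa q^2}{1+q^2}\le r\log(1+q^2)\le(1+q^2)\,\mathrm{tr}\,\Xi-r-\log\det\Xi.$$
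So the left side of (S.8) is at most the left side of (S.7). With (S.6), this gives $t-1\le2L+\log t+\iota$. Letting $\iota\to0$ proves the theorem. $\square$

## E Proof of Proposition 1 and Equation (6)

Let $b_m$ be the supremum of $|\ell(Vx)|/\|PVx\|$ over $\|x\|_0\le m$ with $\ell(Vx)\ne0$, taken to be zero if there is no such $x$. If $Vx$ makes an angle $\vartheta$ with $\mu$, this ratio is $|\cot\vartheta|/\|\mu\|$, and the distance from $\mu$ to the line through $Vx$ is $\|\mu\|\sin\vartheta$. Hence
$$\Delta_m^{-2}=\|\mu\|^{-2}+b_m^2. \tag{S.9}$$

*Part (i).* By the total variation bound in Section A.1, (4) requires $\|PVx\|\ge1$ for every $x$ to which it applies. Thus $s_k\ge b_k$, and (S.9) gives the lower bound.

For the upper bound, consider the scan test that rejects when the projection of the residual on the span of some $k$ or fewer columns of $PV$ has norm above $t=\sqrt k+\sqrt{2\log(4p^k)}$. By Gaussian concentration and a union bound, its size is at most $1/4$. If $\|x\|_0\le k$ and $\|PVx\|>t+1$, the component along $PVx$ alone causes rejection with probability above $3/4$. So $s_k\le(t+1)b_k$.

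Also, $\|PVx+PZ\|^2$ has mean $d-1+\|PVx\|^2$ and variance $2(d-1)+4\|PVx\|^2$. Chebyshev's inequality therefore gives $s_k\le Cd^{1/4}b_k$. Now apply (S.9).

*Part (ii).* Taking a single non-zero $D_j$ in (3) shows that $g\ge b_1$. If $b_1<\infty$, then for any feasible $D$,
$$\sum_jD_j\ell(v_j)^2\le b_1^2\,\mathrm{tr}\sum_jD_jPv_jv_j'P\le b_1^2\sqrt d.$$
Both bounds follow from (S.9).

*Part (iii).* Only the upper bounds remain, and we may assume that the relevant $\Delta_m$ is positive. Order the coordinates so that $|\mu_1|\ge|\mu_2|\ge\cdots$. Let $\bar\mu$ be $\mu$ with its first $k$ entries set to zero, so that $\|\bar\mu\|=\Delta_k$. Define the seminorm
$$N_0(y)=\max_{j\le k+1}|y_j|+\frac{|\bar\mu'y|+\max_j|\bar\mu_jy_j|}{\Delta_k}.$$
Bounding each maximum by a Euclidean norm gives $\mathbb EN_0(PZ)\le e_k$, where $e_k=\sqrt{k+1}+2$.

Let $x$ have support $J$, with $|J|\le k$ and $\ell(x)=\delta>0$. Then $y=Px$ has $y_j=-\delta\mu_j$ for $j\notin J$. Some $j\le k+1$ lies outside $J$, so $\delta|\mu_{k+1}|\le N_0(y)$. Using $|\bar\mu_j|\le|\mu_{k+1}|\le\Delta_k$,
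$$\delta\Delta_k^2=\delta\sum_{j\in J}\bar\mu_j^2-\bar\mu'y+\sum_{j\in J}\bar\mu_jy_j\le2k\,\Delta_kN_0(y).$$
By Markov's inequality, the test that rejects when $N_0>4e_k$ satisfies (4) for all $\delta>16ke_k/\Delta_k$. Thus $s_k\le16ke_k/\Delta_k$.

Next, let $D$ be a non-negative diagonal matrix with $\|PDP\|_F\le1$. Each summand in (3) then has norm at most one, so $D_1(1-u_1^2)\le1$. For $j\ge2$ we have $u_j^2\le1/2$, so $1\ge(PDP)_{jj}\ge D_j(1-u_j^2)^2\ge D_j/4$. Since $\Delta_1^2=\|\mu\|^2(1-u_1^2)$, it follows that $g^2\le5/\Delta_1^2$. As $\Delta_k\le\Delta_1\le\|\mu\|$, Part (iii) follows.

*Equation (6).* Here $\ell(v_j)^2=(1-a+ap)/(p\|\mu\|^2)$ and $PV=\sqrt{1-a}\,P$. For diagonal $D$,
$$(1-1/p)\,\mathrm{tr}\,D=\mathrm{tr}(PDP)\le\sqrt{p-1}\,\|PDP\|_F,$$
with equality when $D$ is a positive multiple of the identity. This gives the formula for $g$.

If $\|x\|_0\le k$, then $|\ell(Vx)|\le\sqrt k\,\|x\|/\|\mu\|$ and $\|PVx\|^2\ge(1-a)(1-k/p)\|x\|^2$. Hence $b_k=O(1/\|\mu\|)$ and $s_k=O(\sqrt{\log p}/\|\mu\|)$. The polygenic term dominates, and Theorem 1 gives the result. $\square$
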